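# Particle partition entanglement of one dimensional fermions beyond a single particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-size scaling of the Rényi entanglement entropies $S_\alpha(n)$ between $n$ and $N-n$ interacting lattice fermions. We prove that, in any state, the two-body cumulant controls the deviation of every $n$-body density matrix from Wick's theorem. For a Tomonaga-Luttinger liquid with parameter $K>1/2$, described by its bosonized one- and two-body density matrices, it follows that

$$S_\alpha(n)=\ln\binom Nn+n\,[S_\alpha(1)-\ln N]+\mathcal O\big(N^{-\min(1,4/K)}\big)$$

for every fixed $n$ and $0<\alpha\le2$, up to a logarithm at $K=4$. The exponent $4/K$ is exact for $\alpha=2$, $n\ge2$ and $K>4$. For $K>2$ and $\alpha>2K/(K-2)$ the leading logarithm changes, and the conjectured general scaling form fails. For partitions of any size we prove that every fermionic state has $S_1(n)>\ln\binom Nn-0.58$, and that weak interactions in the $t-V$ chain add an extensive term when $n\propto N$.

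## 1. Introduction

A state of identical particles can be cut in two in more than one way. One may divide the single-particle modes, for instance into spatial regions, or divide the first quantized labels into groups of $n$ and $N-n$. The second choice defines the *particle partition entanglement*. It involves no length scale or preferred basis. For fermions it is present even without interactions, since every Slater determinant has entropy $\ln\binom Nn$. The question is what interactions add to this value.

Zozulya, Haque and Schoutens proposed that at fixed $n$ they add only a constant, up to power-law corrections [1,2]. Barghathi, Casiano-Diaz and Del Maestro derived this form for a Tomonaga-Luttinger liquid (TLL) when $n=1$ and $\alpha=2$, and supported it numerically in other cases [3]. The one-particle calculation has since been extended to other Rényi indices [4] and to higher orders in $1/N$ [5]. Ref. [5] also gave numerical evidence that the interaction term grows linearly with $n$ and becomes extensive for $n\propto N$. The two-body density matrix of a TLL is now known in closed form [6], but to our knowledge the scaling form has not been derived for any $n\ge2$.

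For general states, Slater determinants are conjectured to minimize the entropy [7,8]. Proven bounds include $S_1(n)\ge\ln N$ [9] and, at fixed $n$, $S_2(n)\ge n\ln N-C_n$ [10,11]. Reuvers recently showed that the pair-condensate part of any fermionic density matrix is that of a mixture of Gaussian states [12]. That theorem does not resolve the Fermi-sea part, which carries the entropy.

Here we extend the Gaussian approximation to the Hilbert–Schmidt norm, which does resolve it. This reduces the entropy at any fixed $n$ to one- and two-body data. We then treat macroscopic partitions with an exact sum rule. Theorems 1–3 below are rigorous. Their application to the TLL takes bosonized correlation functions as input, as Ref. [3] does for $n=1$.

Section 2 fixes the notation. Section 3 derives the scaling at fixed $n$ and locates its breakdown. Section 4 treats macroscopic partitions and the $t-V$ chain. The longer proofs are in the appendices.

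## 2. Particle partition entanglement

Consider a pure state $|\Psi\rangle$ of $N$ spinless fermions on $M$ sites, with $N/M$ fixed. Let $\rho_n$ be its $n$-particle reduced density matrix ($n$-RDM) with unit trace. Then $\Gamma_n=\binom Nn\rho_n$ has matrix elements $\langle c^\dagger_{j_1}\cdots c^\dagger_{j_n}c_{i_n}\cdots c_{i_1}\rangle$. The excess of the Rényi entropy over the free fermion value is

$$\Delta S_\alpha(n)\equiv S_\alpha(n)-\ln\binom Nn=\frac1{1-\alpha}\ln\frac{\operatorname{Tr}\Gamma_n^\alpha}{\binom Nn},\tag{1}$$

where $\alpha\to1$ gives the von Neumann entropy. The proposed scaling form is

$$\Delta S_\alpha(n)=a_\alpha(n)+\mathcal O\big(N^{-\gamma_\alpha(n)}\big),\tag{2}$$

with $\gamma_\alpha(n)\ge1$ in the formulation of Ref. [5]. In a TLL, $\gamma_2(1)=\min(2,1+4g)$, where $g=(K+K^{-1}-2)/4$ [3,5].

Let $\lambda_k\in[0,1]$ be the eigenvalues of $\Gamma_1$, and $\hat n_k$ the occupation numbers of its eigenmodes. Wick's theorem would give the $n$-RDM $G_n=\Gamma_1^{\otimes n}$ on the antisymmetric subspace, with eigenvalues $\lambda_{k_1}\cdots\lambda_{k_n}$. We define

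$$\kappa=\Gamma_2-G_2,\qquad v=\max_{-1\le b_k\le1}\operatorname{Var}\Big(\sum_kb_k\hat n_k\Big),\qquad \varepsilon=\frac1N+\frac{\|\kappa\|_2^2+v}{N^2}.\tag{3}$$

Here $\|\cdot\|_\alpha$ is the Schatten norm, and $\|\cdot\|$ will denote the operator norm. All three quantities are fixed by the 2-RDM. Since $\|\kappa\|_2=\mathcal O(N)$ [10], $\varepsilon$ is bounded. Positive constants $c$ and $C$ may change from line to line but never depend on $N$.

## 3. $n$-particle entanglement in fermionic Tomonaga-Luttinger liquids

### 3.1. Reduction to the two-body cumulant

A direct calculation of $S_\alpha(n)$ would require the spectrum of a $2n$-point function. We avoid it with the following inequality, proved in Appendix A for every state:

$$\|\Gamma_n-G_n\|_2^2\le C\big(N^{n-1}+N^{n-2}\|\kappa\|_2^2\big).\tag{4}$$

The constant depends only on $n$ and the filling.

**Theorem 1.** *Fix $n\ge2$ and $0<\alpha\le2$. If $\alpha=2$, or if all $\lambda_k$ exceed a constant $\lambda_0>0$, then*

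$$\Delta S_\alpha(n)=n\,\Delta S_\alpha(1)+\mathcal O(\varepsilon).\tag{5}$$

*Without this condition the error is $\mathcal O(\varepsilon^{\alpha/4})$. Conversely,*

$$n\,\Delta S_2(1)-\Delta S_2(n)\ge c\,\|\kappa\|_2^2/N^2-C/N.\tag{6}$$

*Proof.* We have $|\Delta S_\alpha(n)|\le C$, by $S_\alpha(n)\le\ln\binom Mn$ and Eq. (16) below. It therefore suffices to estimate the trace in Eq. (1).

Let $h(x)=x^\alpha$, or $x\ln x$ for $\alpha=1$, and set $r(x,y)=h(x)-h(y)-h'(y)(x-y)$. If $x_i$ and $y_j$ are the eigenvalues of $\Gamma_n$ and $G_n$, then

$$\operatorname{Tr}h(\Gamma_n)=\operatorname{Tr}h(G_n)+\operatorname{Tr}h'(G_n)(\Gamma_n-G_n)+\sum_{ij}|\langle x_i|y_j\rangle|^2\,r(x_i,y_j).\tag{7}$$

Under the stated condition, $|r(x,y_j)|\le C(x-y_j)^2$ for all $x\ge0$. The last sum is thus at most $C\|\Gamma_n-G_n\|_2^2\le CN^n\varepsilon$ in modulus.

For bounded arguments, the elementary symmetric polynomial obeys $e_n(z)=(\sum_kz_k)^n/n!+\mathcal O(N^{n-1})$. For $\alpha\ne1$ the first term in Eq. (7) is therefore $(\operatorname{Tr}\Gamma_1^\alpha)^n/n!+\mathcal O(N^{n-1})$. With $X=\sum_k\lambda_k^{\alpha-1}\hat n_k$, the second is $\alpha$ times

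$$\big\langle e_n(\lambda^{\alpha-1}\hat n)\big\rangle-e_n(\lambda^\alpha)=\frac{\langle X^n\rangle-\langle X\rangle^n}{n!}+\mathcal O(N^{n-1}).\tag{8}$$

Since $0\le X\le CN$, we have $0\le\langle X^n\rangle-\langle X\rangle^n\le CN^{n-2}v$. This proves Eq. (5) for $\alpha\neq1$.

For $\alpha=1$, $\ln G_n$ is a one-body operator. The first two terms of Eq. (7) then add up to $\binom{N-1}{n-1}\sum_k\lambda_k\ln\lambda_k+\mathcal O(N^{n-1})$, which gives the same conclusion.

Without the condition, order both spectra. The Hoffman–Wielandt inequality gives $\sum_i(x_i-y_i)^2\le CN^n\varepsilon$, and there are $\mathcal O(N^n)$ eigenvalues. Now use $|h(x)-h(y)|\le C(|x-y|^{\alpha/2}+|x-y|^2)$ for $y\le 1$, together with Hölder's inequality.

For Eq. (6), note that at $\alpha=2$ the last sum in Eq. (7) equals $\|\Gamma_n-G_n\|_2^2$, while Eq. (8) is at least $-CN^{n-1}$. Tracing out $n-2$ particles gives

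$$\binom n2\operatorname{Tr}_{3\ldots n}(\Gamma_n-G_n)=\binom{N-2}{n-2}\kappa+E,$$

where $E$ is diagonal with entries $\mathcal O(N^{n-3})$. This partial trace increases $\|\cdot\|_2$ by at most a factor $M^{(n-2)/2}$. Hence $\|\Gamma_n-G_n\|_2\ge cN^{n/2-1}(\|\kappa\|_2-C)$, and Eq. (6) follows. ∎

The Cauchy–Schwarz inequality gives $v\le M(1+2\|\kappa\|_2)$. The excess entropy is therefore asymptotically additive for all $n$ and all $\alpha\le2$ *if and only if* $\|\kappa\|_2=o(N)$. The superposition of two charge density waves, for which $\Delta S_\alpha(n)=\ln2$ at every $n$ [3], violates this condition.

### 3.2. Finite-size exponents

On a ring, let $D(x)=(M/\pi)\sin(\pi x/M)$ and $f(x)=|D(x+ix_0)/D(ix_0)|$, where $x_0$ is a short-distance cutoff. The chiral propagators of a TLL are

$$\mathcal G_\pm(x)=\pm\frac{e^{\pm ik_Fx}}{2\pi iD(x)}\,f(x)^{-2g}.$$

After Cauchy's determinant identity is applied to its equal-chirality term, the bosonized 2-RDM of Ref. [6] gives the connected part of $\langle c^\dagger_{x_1}c^\dagger_{x_2}c_{x_3}c_{x_4}\rangle$ as

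$$\kappa=\sum_{s,s'=\pm}\mathcal G_s(x_{14})\,\mathcal G_{s'}(x_{23})\big(\mathcal R^{\beta_{ss'}}-1\big)-(3\leftrightarrow4),\qquad \mathcal R=\frac{f(x_{12})f(x_{34})}{f(x_{13})f(x_{24})}.\tag{9}$$

Here $x_{ab}=x_a-x_b$, $\beta_{ss}=2g$ and $\beta_{s,-s}=(K^{-1}-K)/2$. We take $K>1/2$ and $K\ne1$, which covers the interacting liquid phase of the half-filled $t-V$ chain.

We use only three consequences of the bosonized formulas, none of which depends on a non-universal amplitude:

1. The cumulant obeys the pointwise bound (B.1).
2. For $K>1$, $\langle c^\dagger_xc^\dagger_{x+1}c_{y+1}c_y\rangle\ge c\,|D(x-y)|^{-2/K}$ at large separation. This comes from the terms $s\ne s'$, whose leading amplitude is proportional to $\sin^2k_F$.
3. The $\lambda_k$ are bounded away from zero. They are the Fermi step convolved with the Fourier transform of $f^{-2g}$, which is positive everywhere and has a width independent of $N$.

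The third property is needed only for the rate of convergence at $\alpha<2$.

Appendix B shows that the first property implies

$$v\le CN,\qquad \|\kappa\|_\alpha^\alpha\le C\big(N+N^{\alpha(1-2/K)}\big)\quad(\alpha\ge2),\tag{10}$$

up to logarithms when the two powers coincide. For $K>2$, evaluate $\Gamma_2$ in a nearest-neighbor pair state spread uniformly over the ring. The second property gives

$$\|\Gamma_2\|\ge cN^{1-2/K},\tag{11}$$

which is the algebraic counterpart of Yang's off-diagonal long-range order [13].

Inserting Eq. (10) into Theorem 1 gives our main result. For every fixed $n$ and $0<\alpha\le2$,

$$\boxed{S_\alpha(n)=\ln\binom Nn+n\,\Delta S_\alpha(1)+\mathcal O\big(N^{-\min(1,4/K)}\big)}\tag{12}$$

with an extra factor $\ln N$ in the error at $K=4$. In particular $a_\alpha(n)=n\,a_\alpha(1)$, so the one-particle constants of Refs. [3,4] determine all the others.

For $K>4$, Eqs. (6) and (11) and $\|\kappa\|_2\ge\|\Gamma_2\|-1$ show that the correction at $\alpha=2$ is negative and exactly of order $N^{-4/K}$. Thus $\gamma_2(n)=4/K<1$ for every $n\ge2$. Pair fluctuations set this exponent, and they are invisible at $n=1$. For $K<4$, Section 4.2 shows that a $1/N$ term already appears at second order in the interaction.

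### 3.3. Breakdown at large Rényi index

Let $\alpha>2$ and first take $n=2$. In Eq. (7) we have $0\le r(x,y)\le C(x-y)^2$ for $x\le2$, and $cx^\alpha\le r(x,y)\le Cx^\alpha$ for $x>2$. By Weyl's inequality, an eigenvalue $x_i>2$ is at most twice the corresponding eigenvalue of $\kappa$. Equation (10) then gives, as long as $\alpha(1-2/K)<2$,

$$\Delta S_\alpha(2)=2\,\Delta S_\alpha(1)+\mathcal O\big(N^{-1}+N^{-[2-\alpha(1-2/K)]}\big),\tag{13}$$

again up to logarithms when the powers coincide. By Eq. (11), the second power is attained whenever it dominates. The correction exponent therefore depends on the Rényi index, and for $K>2$ it vanishes at

$$\alpha_c=\frac{2K}{K-2}.$$

Beyond this point Eq. (2) fails for every $n\ge2$. Weak subadditivity [14] states that $S_\alpha(n)\le S_\alpha(2)+(n-2)\ln M$. Combining it with $\operatorname{Tr}\Gamma_2^\alpha\ge\|\Gamma_2\|^\alpha$ and Eq. (11) gives

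$$\Delta S_\alpha(n)\le-\frac{\alpha(1-2/K)-2}{\alpha-1}\,\ln N+C,\tag{14}$$

which diverges to $-\infty$ for $\alpha>\alpha_c$. In this regime the prefactor of the leading logarithm is smaller than the free fermion value $n$.

## 4. Macroscopic partitions and the $t-V$ chain

### 4.1. A sum rule over partition sizes

Take two copies of the system, with operators $c_i$ and $d_i$, and rotate them into each other with $R_\theta=\exp[\theta\sum_i(d_i^\dagger c_i-c_i^\dagger d_i)]$. Set $p=\sin^2\theta$ and $b_m=\binom Nmp^m(1-p)^{N-m}$. Then

$$Z(p)\equiv\langle\Psi\otimes\Psi|R_\theta|\Psi\otimes\Psi\rangle=\sum_{m=0}^Nb_m\,e^{-\Delta S_2(m)}.\tag{15}$$

Sun and Zhang introduced the overlap on the left as a measure of non-Gaussianity [15], and related two-copy constructions appear in Refs. [16,17]. What we need is its expansion in particle entanglement.

To derive it, recall that the Fock space operator induced by a one-body matrix $1+B$ is the normal-ordered exponential of the bilinear with matrix $B$. On states with $2N$ particles this gives

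$$R_\theta=\cos^{2N}\!\theta\;:\!\exp\Big[\tan\theta\sum_i(d_i^\dagger c_i-c_i^\dagger d_i)\Big]\!:.$$

Only terms that move $m$ particles in each direction contribute to $Z$. Separating the $c$ and $d$ operators produces a sign $(-1)^m$, which cancels the one in $(-\tan^2\theta)^m$. What remains is $\cos^{2N}\theta\sum_m\tan^{2m}\theta\operatorname{Tr}\Gamma_m^2$, which is Eq. (15).

**Theorem 2.** *For every state and $1\le n\le N-1$, with $p=n/N$ and $s^2=n(N-n)/N$,*

$$\Delta S_\alpha(n)\ge-\ln Z(p)-\tfrac12\ln(8s^2)\quad(\alpha\le2),\qquad \Delta S_1(n)\ge-\ln Z(p)-\tfrac12\ln\frac{7e}6.\tag{16}$$

*Since $Z\le1$, it follows that $S_1(n)>\ln\binom Nn-0.58$.*

*Proof.* The standard binomial estimate [18] is $(8s^2)^{-1/2}\le b_n\le(2\pi s^2)^{-1/2}$. Keeping only $m=n$ in Eq. (15), and using $S_\alpha\ge S_2$, gives the first bound.

Strong subadditivity makes $S_1(m)$ concave in $m$ [9], and the distribution $b_m$ has mean $n$. Two applications of Jensen's inequality give

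$$S_1(n)\ge\sum_mb_mS_2(m)\ge\sum_mb_m\ln\binom Nm-\ln Z=\ln\binom Nn-H(b)-\ln b_n-\ln Z,$$

where $H(b)$ is the Shannon entropy. An integer variable with variance $s^2$ has $H\le\frac12\ln[2\pi e(s^2+\frac1{12})]$ [19]. Since $s^2\ge1/2$, the second bound follows. ∎

This proves the von Neumann entropy conjecture of Refs. [7,8] up to an absolute constant, uniformly in $n$, $N$ and $M$. For $S_2(2)$, the constant in Ref. [10] remains better than ours.

### 4.2. Weakly interacting spinless fermions

Consider the half-filled chain

$$H=-t\sum_i\big(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i\big)+V\sum_i\big(n_i-\tfrac12\big)\big(n_{i+1}-\tfrac12\big),\tag{17}$$

with periodic boundary conditions for odd $N$ and antiperiodic ones for even $N$. For $|V|<2t$ it has $K=\pi/[2\cos^{-1}(-V/2t)]$. The breakdown in Eq. (14) thus occurs for $V<-\sqrt2\,t$, and the exponent $4/K$ takes over for $V<-2t\cos(\pi/8)$.

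At weak coupling the sum rule fixes the full dependence on $n$. Regard the copy label as a pseudospin $1/2$. Then $R_\theta$ is a rotation by $2\theta$, and $\Psi\otimes\Psi$ has $J^z=0$. Hence $Z=\sum_Jw_JP_J(1-2p)$, where $P_J$ is a Legendre polynomial and $w_J$ is the weight of total pseudospin $J$. Since $Z(1)=1$, only even $J$ occur.

The term of order $V^j$ in $\Psi\otimes\Psi$ has at most $4j$ singly occupied momenta, so it has $J\le2j$. It follows that $w_J=\mathcal O(V^J)$ and $Z=1-6w_2\,p(1-p)+\mathcal O(V^4)$. Using $\sum_mb_m\,m(N-m)=N(N-1)p(1-p)$ to compare coefficients in Eq. (15), we find at fixed $N$

$$\Delta S_2(n)=\frac{n(N-n)}{N-1}\,\Delta S_2(1)+\mathcal O(V^4).\tag{18}$$

To order $V^2$, the $\alpha=2$ shape function studied in Ref. [5] is therefore a parabola, and the correction in Eq. (12) is $-n(n-1)\Delta S_2(1)/(N-1)$.

We have not controlled the remainder in Eq. (18) uniformly in $N$, so extensivity needs a separate argument. Appendix C shows that $Z$ is exponentially small. Together with Eq. (16) and $S_\alpha(n)\le\ln\binom Mn$, this gives the following result, which does not use bosonization.

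**Theorem 3.** *There are $V_0,c,C>0$ such that, for $0<|V|<V_0$, $0<\alpha\le2$ and $n/N\to p\in(0,1)$, the ground state of Eq. (17) satisfies*

$$c\,(V/t)^4\,p^2(1-p)^2\,N\le\Delta S_\alpha(n)\le CN\tag{19}$$

*for all sufficiently large $N$.*

Appendix C also proves extensivity for all $0<|V|<2t$ under one assumption: the infinite chain has a single translation invariant state of minimal energy density, and this state is pure. Uniqueness of the ground state is expected throughout this range but remains unproved [20].

## 5. Conclusions

In a fermionic TLL the scaling form (2) holds for every fixed $n$ and $0<\alpha\le2$, with

$$a_\alpha(n)=n\,a_\alpha(1).$$

Beyond the one-particle term, the corrections are $\mathcal O(N^{-\min(1,4/K)})$. Strong attraction makes them decay more slowly than $1/N$, and for $K>2$ and $\alpha>2K/(K-2)$ it invalidates the form altogether. The reduction to two-body data and the lower bounds (16) hold for any lattice state in any spatial dimension.

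Several questions remain open. The bosonization input has been compared with numerical data for the $t-V$ chain [6], but we have not proved it for that model. We have not treated $n\ge3$ for $\alpha>2$ below the breakdown threshold, and we do not claim that the exponent $4/K$ is optimal for $\alpha<2$. It would also be interesting to remove the constant $0.58$ and to compute the limit of $\Delta S_\alpha(pN)/N$ beyond weak coupling.

## Appendix A. Wick's theorem from the two-body cumulant

We prove Eq. (4) by combining two existing ideas in an induction on the degree. The first is the comparison of an eigenvector with its Gaussian state of maximal overlap, taken from Reuvers [12], who credits the quadratic case to Parekh. The second is the use of anticommutators to bound odd operators, as in Refs. [10,11]. Constants here depend only on $n$ until the last step.

### A.1. Notation

Let $\chi_1,\ldots,\chi_{2M}$ be Majorana operators with $\{\chi_j,\chi_k\}=2\delta_{jk}$, and let $\chi_S$ be the ordered product over a set $S$. Let $\mathcal P_m$ be the real space of Hermitian combinations of the $\chi_S$ with $|S|=2m$. It has the scalar product $(X,Y)=2^{-M}\operatorname{Tr}XY$ and norm $|Y|$.

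Set $\chi_S\wedge\chi_T=\chi_S\chi_T$ for disjoint sets, and zero otherwise. Then $|X\wedge Y|\le C|X||Y|$.

A state defines $\omega_m\in\mathcal P_m$ through $\langle Y\rangle=(\omega_m,Y)$. For a Gaussian state $\phi$, Wick's theorem reads $\omega_m=F_\phi^{\wedge m}/m!$. The coefficients of $F_\phi\in\mathcal P_1$ form the covariance matrix, whose operator norm is at most one, so $|F_\phi|^2\le M$.

Let $B_i$ denote elements of $\mathcal P_1$ with $|B_i|\le1$. Define the mutually dual norms

$$\|Y\|_\vee=\max\,(Y,B_1\wedge\cdots\wedge B_m),\qquad \|Y\|_\wedge=\min\Big\{\sum|a|:\ Y=\sum a\,B_1\wedge\cdots\wedge B_m\Big\}.$$

We call an element with $|Y|\le1$ *simple* if $\|Y\|_\wedge\le M^{1/2}$, and *flat* if $\|Y\|_\vee\le M^{-1/2}$.

Every $Y$ with $|Y|\le1$ is a sum $Y'+Y''$ of a simple and a flat element. To see this, let $Y''$ be the point of the convex set $\|\cdot\|_\vee\le M^{-1/2}$ nearest to $Y$. It maximizes $(Y',\cdot)$ on that set, so $M^{-1/2}\|Y'\|_\wedge=(Y',Y'')\ge0$. Hence $|Y'|^2+|Y''|^2\le1$ and $\|Y'\|_\wedge\le M^{1/2}$.

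For flat $Y\in\mathcal P_m$ and every Gaussian $\phi$, Wick's theorem gives

$$|\langle Y\rangle_\phi|\le M^{(m-1)/2}.\tag{A.1}$$

### A.2. Simple elements

Given a Hermitian operator $X$, let $\psi$ be an eigenvector for its largest eigenvalue. Let $\phi$ be a normalized pure Gaussian state that maximizes $|\langle\phi|\psi\rangle|$. The functional $w(Y)=\langle\phi|Y|\psi\rangle/\langle\phi|\psi\rangle$ satisfies $w(X)=\lambda_{\max}(X)$. With $\delta Y=Y-\langle Y\rangle_\phi$, we claim that

$$|w(\delta B_1\cdots\delta B_k)|\le\sqrt2\,(16k)^k.\tag{A.2}$$

For complex $z_i$, the vector $\phi_z=e^{\bar z_k\delta B_k}\cdots e^{\bar z_1\delta B_1}\phi$ is annihilated by an $M$-dimensional space of operators linear in the $\chi_j$. It is therefore a multiple of a Gaussian state, and maximality gives $|w(e^{z_1\delta B_1}\cdots e^{z_k\delta B_k})|\le\|\phi_z\|$.

By Wick's theorem, the expectation in $\phi$ of $l$ centered bilinears has at most $2^ll!$ terms. Each is a product of traces containing at least two coefficient matrices, separated by two-point matrices of norm at most 2. Each term is thus at most $2^l$. It follows that

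$$\|\phi_z\|^2\le\sum_l\Big(8\sum_i|z_i|\Big)^l\le2\qquad\text{for }|z_i|\le\frac1{16k},$$

and Cauchy's estimate gives Eq. (A.2).

Now let $Y\in\mathcal P_m$ be simple. Normal ordering with respect to $\phi$ gives $\delta Y=\sum_{k=1}^m:\!Y_k\!:$, where $Y_k\in\mathcal P_k$ contains $m-k$ contractions with $F_\phi$. For $k=1$,

$$\|Y_1\|_\wedge=|Y_1|\le CM^{(m-1)/2}.$$

A contraction in $B_1\wedge\cdots\wedge B_m$ either replaces one factor by a number of modulus at most $M^{1/2}$, or merges two factors into a bilinear of bounded norm. Hence for $k\ge2$,

$$\|Y_k\|_\wedge\le CM^{(m-k)/2}\|Y\|_\wedge\le CM^{(m-1)/2}.$$

Finally, $:\!B_1\wedge\cdots\wedge B_k\!:$ differs from $\delta B_1\cdots\delta B_k$ only by contractions between different factors. These merge bilinears or close bounded traces. By induction on $k$, it is a combination of products of at most $k$ centered bilinears with bounded total coefficient.

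Thus $\delta Y$ is such a combination with total coefficient at most $CM^{(m-1)/2}$. Applying Eq. (A.2) to $\delta Y$ and to $(\delta Y)^2$ gives

$$|w(Y)-\langle Y\rangle_\phi|\le CM^{(m-1)/2},\qquad |w(Y^2)|\le2\langle Y\rangle_\phi^2+CM^{m-1}.\tag{A.3}$$

### A.3. Flat elements

We next prove that every $Y\in\mathcal P_m$ satisfies

$$\|Y\|\le C\big(M^{m/2}\|Y\|_\vee+M^{(m-1)/2}|Y|\big).\tag{A.4}$$

This implies $\|Y\|\le CM^{m/2}|Y|$ in general, and $\|Y\|\le CM^{(m-1)/2}$ for flat $Y$. For $m=1$ it follows by diagonalizing the bilinear. Assume it holds up to some $m$.

Take any family $Y_a\in\mathcal P_m$ and decompose $Y_a=|Y_a|(Y_a'+Y_a'')$. Then $Y_a^2\le2|Y_a|^2(Y_a'^2+Y_a''^2)$. Apply Eq. (A.3) with $X=\sum_a|Y_a|^2Y_a'^2$, and use the induction hypothesis and Eq. (A.1) for the flat parts. The result is

$$\Big\|\sum_aY_a^2\Big\|\le C\max_\phi\sum_a\langle Y_a\rangle_\phi^2+CM^{m-1}\sum_a|Y_a|^2.\tag{A.5}$$

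Define $\partial_T\chi_S=\chi_T^\dagger\chi_S$ if $T\subset S$, and zero otherwise. For odd sets $S$ and $S'$,

$$\chi_{S'}\chi_S^\dagger=-(-1)^{|S\cap S'|}\chi_S^\dagger\chi_{S'},\qquad (-1)^{|S\cap S'|}=\sum_{T\subset S\cap S'}(-2)^{|T|}.$$

Every odd operator $O$ therefore obeys

$$O^\dagger O+OO^\dagger=-\sum_{T\ne\emptyset}(-2)^{|T|}(\partial_TO)^\dagger\partial_TO\le\sum_{|T|\ \rm odd}2^{|T|}(\partial_TO)^\dagger\partial_TO.\tag{A.6}$$

Let $Y\in\mathcal P_{m+1}$, so that $(2m+2)Y=\sum_k\chi_k\partial_kY$. The Cauchy–Schwarz inequality and Eq. (A.6) give, for every unit vector $u$,

$$\|Yu\|^2\le CM\sum_k\|\partial_kY\,u\|^2\le CM\sum_{|T|=2,4,\ldots}\|\partial_TY\,u\|^2.$$

We have $\sum_T|\partial_TY|^2\le C|Y|^2$. By the induction hypothesis, the terms with $|T|\ge4$ contribute at most $CM^{m-1}|Y|^2$ to the last sum.

For $|T|=2$, each $\partial_TY$ belongs to $\mathcal P_m$ up to a phase, so Eq. (A.5) applies. Its first term is controlled by

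$$\sum_{|T|=2}|\langle\partial_TY\rangle_\phi|^2=\max_{|B|\le1}\big(Y,B\wedge F_\phi^{\wedge m}/m!\big)^2\le M^m\|Y\|_\vee^2.$$

Hence $\|Y\|^2\le C(M^{m+1}\|Y\|_\vee^2+M^m|Y|^2)$, which completes the induction.

### A.4. Gaussian mixtures

Let $X=\sum_{m=1}^nM^{-m/2}Y^{(m)}$, with $Y^{(m)}\in\mathcal P_m$ and $|Y^{(m)}|\le1$. Apply Eq. (A.3) to the sum of the simple parts, and Eqs. (A.1) and (A.4) to the flat parts. This gives

$$\lambda_{\max}(X)\le\max_\phi\langle X\rangle_\phi+CM^{-1/2}.$$

By separation of convex sets, the vector $(M^{-m/2}\omega_m)_{m\le n}$ of any state lies within $CM^{-1/2}$ of the convex hull of the Gaussian vectors. So there is a probability measure on pure Gaussian states, with average $\mathbb E$, such that

$$\big|\omega_m-\mathbb E\,F_\phi^{\wedge m}/m!\big|\le CM^{(m-1)/2},\qquad m\le n.\tag{A.7}$$

This is the Hilbert–Schmidt extension of the de Finetti theorem of Ref. [12].

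Write $F_\phi=\bar F+\xi$ with $\mathbb E\xi=0$. Let $q=\mathbb E(\xi,\xi')^2$, where $\xi'$ is an independent copy. Since $|\xi|^2\le4M$, for $k\ge2$ we have

$$|\mathbb E\,\xi^{\wedge k}|^2\le C|\mathbb E\,\xi^{\otimes k}|^2=C\,\mathbb E(\xi,\xi')^k\le CM^{k-2}q.$$

Expand $F_\phi^{\wedge m}$ in powers of $\xi$. The linear term vanishes on average, and $|\omega_1-\bar F|\le C$ by Eq. (A.7). Therefore

$$\big|\omega_m-\omega_1^{\wedge m}/m!\big|^2\le C\big(M^{m-1}+M^{m-2}q\big).\tag{A.8}$$

To bound $q$, use the identity $(\xi\wedge\xi,\xi'\wedge\xi')=2(\xi,\xi')^2-\operatorname{tr}(\xi\xi'\xi\xi')$. The trace involves the coefficient matrices, which have norm at most 2, so it is $\mathcal O(M)$. Equation (A.7) at $m=1,2$ then gives

$$q\le C\big(M+|\omega_2-\tfrac12\omega_1\wedge\omega_1|^2\big)\le C\big(M+\|\kappa\|_2^2\big).$$

The last step holds because, at fixed particle number, $\omega_2-\frac12\omega_1\wedge\omega_1$ is the cumulant $\kappa$ written in the Majorana basis.

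The Gaussian state with covariance $\omega_1$ has $n$-RDM $G_n$. Each operator $c^\dagger_{j_1}\cdots c_{i_1}$ expands into at most $4^n$ monomials with bounded coefficients. A monomial of degree $2m$ occurs in at most $CM^{n-m}$ of these expansions, because only the $n-m$ sites whose number operator is replaced by $1/2$ are free. Thus

$$\|\Gamma_n-G_n\|_2^2\le C\sum_{m=2}^nM^{n-m}\big|\omega_m-\omega_1^{\wedge m}/m!\big|^2.$$

Equation (A.8) and $M\le CN$ now give Eq. (4).

## Appendix B. Norms of the Luttinger liquid cumulant

Let $\eta=1+2g>1$. The two exponents in Eq. (9) are $\eta-1$ and $\eta-K=K^{-1}-\eta$.

Cut the ring at the largest gap between the four points. Add one to each of the other three gaps and order them as $\ell_1\le\ell_2\le\ell_3$. Up to constant factors, $f(x_{ab})$ is the largest $\ell$ between $x_a$ and $x_b$. If $\ell_3$ is the middle gap, the points form two pairs. Otherwise they form a triple and a single point. We claim that

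$$|\kappa|\le C\begin{cases}(\ell_1\ell_2)^{\sigma-\eta}\,\ell_3^{-2\sigma}&\text{two pairs},\\[2pt] \ell_1^{\sigma-\eta}\,\ell_2^{-\sigma}\,\ell_3^{-\eta}&\text{triple}.\end{cases}\tag{B.1}$$

Here $\sigma=\min(1,K^{-1})$ for the pairs $(12)(34)$, $\sigma=\min(1,K)$ for the other pairings, and $\sigma=\min(K,K^{-1})$ for triples. Both bounds grow as $\sigma$ decreases. It suffices to treat the term written out in Eq. (9).

For the pairs $(12)(34)$ or $(13)(24)$, both propagators are $\mathcal O(\ell_3^{-\eta})$. The ratio $\mathcal R$ is of order $\ell_1\ell_2/\ell_3^2$ or its inverse, respectively. This gives Eq. (B.1).

For the pairs $(14)(23)$, $\ln\mathcal R$ is a mixed second difference of $\ln f$, and $|(\ln f)''|\le C/f^2$. Hence $|\mathcal R^\beta-1|\le C|D(x_{14})D(x_{23})|/\ell_3^2$. This cancels the poles and gives the bound with $\sigma=1$.

For a triple, symmetry lets us take $x_4$ as the single point. If $(23)$ is the closest pair, then $|(\ln f)'|\le C/f$ gives $|\mathcal R^\beta-1|\le C|D(x_{23})|/\ell_2$, and the bound holds with $\sigma=1$. Otherwise the term is at most $C(\ell_2\ell_3)^{-\eta}(\ell_2/\ell_1)^{|\beta|}$, where $|\beta|\le\eta-\sigma$. The cancellations above also cover coincident points.

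Now split $\kappa$ into blocks with a fixed ordering of the points and with each $\ell_i$ in a dyadic interval. A block has at most $CM\ell_1\ell_2\ell_3$ entries, which bounds its Hilbert–Schmidt norm.

Viewed as a matrix with rows $(x_a,x_b)$ and columns $(x_c,x_d)$, a block has at most $C\ell_1\ell_2\ell_3/f(x_{ab})$ entries per row, and similarly per column. By Schur's test, its operator norm is at most its largest entry times $C\ell_1\ell_2\ell_3/\sqrt{f(x_{ab})f(x_{cd})}$.

Each resulting bound has the form $C\ell_1^{e_1}\ell_2^{e_2}\ell_3^{e_3}$:

| Quantity | Configuration | $e_3$ | $e_2+e_3$ | $e_1+e_2+e_3$ |
|---|---|---|---|---|
| Squared Hilbert–Schmidt norm over $M$ | two pairs | $1-4\sigma$ | $2-2\sigma-2\eta$ | $3-4\eta$ |
| | triple | $1-2\eta$ | $2-2\sigma-2\eta$ | $3-4\eta$ |
| Operator norm | pairs $(ab)(cd)$ | $1-2\sigma$ | $\frac32-\sigma-\eta$ | $2-2\eta$ |
| | other pairs | $-2\sigma$ | $1-\sigma-\eta$ | $2-2\eta$ |
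| | triple | $\frac12-\eta$ | $\frac32-\sigma-\eta$ | $2-2\eta$ |

The last two columns are negative, because $\eta>1$ and $\sigma+\eta\ge\min_{x>0}(3x+x^{-1})/2=\sqrt3$. Summing over dyadic values of $\ell_1$, $\ell_2/\ell_1$ and $\ell_3/\ell_2$ therefore gives $\mathcal O(1+M^{e_3})$, or $\mathcal O(\ln M)$ if $e_3=0$.

For rows $(x_1,x_4)$ and $K>1/2$, every $e_3$ in the operator norm bounds is negative, so that norm is bounded. For a Hermitian one-body matrix $b$ with $\|b\|\le1$,

$$\operatorname{Var}\sum_{xy}b_{xy}c_x^\dagger c_y=\operatorname{Tr}\,b(1-\Gamma_1)b\,\Gamma_1+\sum b_{x_1x_4}b_{x_2x_3}\,\kappa\le C\|b\|_2^2\le CM.$$

This is the bound on $v$ in Eq. (10).

For rows $(x_1,x_2)$, apply $\|\cdot\|_\alpha\le\|\cdot\|^{1-2/\alpha}\|\cdot\|_2^{2/\alpha}$ to each block and sum. Only the pairs $(12)(34)$ can have $e_3\ge0$, and for them $e_3=1-2\sigma-1/\alpha$. Hence $\|\kappa\|_\alpha\le C(M^{1/\alpha}+M^{1-2/K})$ away from the borderline, which completes Eq. (10). At $\alpha=2$ and $K=4$, the first row of the table gives $\|\kappa\|_2^2\le CM\ln M$.

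## Appendix C. Exponential decay of the two-copy overlap

Set $t=1$, fix $0<\theta<\pi/2$, and let $E_0$ be the ground state energy at half filling. Define

$$A=H_c+H_d-2E_0,\qquad A_\pm=R_{\pm\theta/2}AR_{\pm\theta/2}^\dagger,\qquad \Omega_\pm=R_{\pm\theta/2}\,\Psi\otimes\Psi.$$

Then $A_\pm\Omega_\pm=0$ and $Z=\langle\Omega_-|\Omega_+\rangle$.

We also have $A\ge-C$ on the whole Fock space. Indeed, cut the ring into two open halves, put one in its lowest state and the other in the particle-hole conjugate of that state. This trial state is half filled, and its energy is within a constant of the global minimum.

### C.1. From an energy bound to the overlap

Suppose that $A_++A_-\ge\delta M$ for a small $\delta>0$. The vector $u(\tau)=e^{-\tau A_-}\Omega_+$ satisfies $Z=\langle\Omega_-|u(\tau)\rangle$ and

$$u'=-\big(A_-+e^{-\tau A_-}A_+e^{\tau A_-}\big)u.$$

For finite-range interactions, the $k$-fold commutator of $A_-$ with $A_+$ has norm at most $k!\,C^kM$ (see, e.g., Ref. [21]). Hence $\|e^{-\tau A_-}A_+e^{\tau A_-}-A_+\|\le C\tau M$ for small $\tau$, and $(\ln\|u\|)'\le(-\delta+C\tau)M$. Integrating up to $\tau=\delta/C$ gives

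$$Z\le e^{-c\delta^2M}.\tag{C.1}$$

### C.2. The energy bound at weak coupling

Let $J_i^z=(c_i^\dagger c_i-d_i^\dagger d_i)/2$ and $J_i^x=(c_i^\dagger d_i+d_i^\dagger c_i)/2$. The only part of $A$ that does not commute with $R_\theta$ is $2V\sum_iJ_i^zJ_{i+1}^z$. Therefore

$$A_+-A_-=2V\sin2\theta\;Q,\qquad Q=\sum_i\big(J_i^zJ_{i+1}^x+J_i^xJ_{i+1}^z\big).$$

Suppose a unit vector $\Phi$ has $\langle A_++A_-\rangle_\Phi\le\delta M$. Let $O$ be a Hermitian sum of $M$ bounded, even, finite-range terms. For real $s$,

$$-C\le\langle e^{isO}A_\pm e^{-isO}\rangle_\Phi\le\delta M+C+s\langle i[O,A_\pm]\rangle_\Phi+Cs^2M.$$

For large $M$ this implies $|\langle[O,A_\pm]\rangle_\Phi|\le C\sqrt\delta\,M$. Let $H_0$ be the hopping term of both copies and choose $O=i[H_0,Q]$. Then

$$|V\sin2\theta|\;\big|\langle[Q,[H_0,Q]]\rangle_\Phi\big|\le C\sqrt\delta\,M.\tag{C.2}$$

In the doubled Fermi sea $|0\rangle$, the double commutator has expectation $2\sum_e\Delta E_e\,|\langle e|Q|0\rangle|^2$, where $\Delta E_e\geq 0$ are the excitation energies of $H_0$. Keep only the states with $c$-particles at $k_1,k_2$, a $c$-hole at $k_3$ and a $d$-hole at $k_1+k_2-k_3$. Their amplitudes have modulus

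$$\frac{|\cos(k_1-k_3)-\cos(k_2-k_3)|}{2M}.$$

The allowed momenta contain an open set on which this is nonzero. The sum over three momenta is therefore at least $cM$.

The expectation in $\Phi$ is close to this value. The kinetic energy of $\Phi$ exceeds its minimum by at most $C(\delta+|V|)M$. A fraction $\mathcal O(x)$ of the orbitals lies within energy $x$ of the Fermi level, so the mean number of particles and holes obeys $\mathcal N\le C\sqrt{\delta+|V|}\,M$.

Write each site operator as $a_i+h_i^\dagger$, where $a_i$ and $h_i$ annihilate $|0\rangle$, and normal order the double commutator. Each non-constant term is bounded by a constant times some $\|a_i\Phi\|$ or $\|h_i\Phi\|$. These terms sum to at most $C\sqrt{M\mathcal N}\le C(\delta+|V|)^{1/4}M$.

For $\delta$ and $|V|$ below an absolute constant, Eq. (C.2) thus forces $\delta\ge cV^2\sin^22\theta$. It follows that $A_++A_-\ge cV^2p(1-p)M$ for large $M$. Equations (C.1) and (16) then prove Theorem 3.

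### C.3. The whole liquid phase, assuming uniqueness

Let $0<|V|<2$ and make the assumption stated after Theorem 3. Suppose that no $\delta>0$ gives $A_++A_-\ge\delta M$ for all large $M$. Spatial averages of low-energy states then have a translation invariant limit in which both $A_\pm$ have zero energy density.

In this limit, the energy density of $R_\vartheta AR_\vartheta^\dagger$ is a nonnegative combination of $1$, $\cos4\vartheta$ and $\sin4\vartheta$. It vanishes at $\vartheta=\pm\theta/2$, so it vanishes identically.

At $\vartheta=0$ this means that each copy is in the unique minimizing state. By uniqueness, that state is gauge invariant, real and particle-hole symmetric. By purity, expectations of even operators factorize between the copies.

At $\vartheta=\pi/4$ we obtain $\langle J_i^zJ_{i+1}^z\rangle=\langle J_i^xJ_{i+1}^x\rangle$. With $\zeta=\langle c_i^\dagger c_{i+1}\rangle$, this reads

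$$\big\langle(n_i-\tfrac12)(n_{i+1}-\tfrac12)\big\rangle=-\zeta^2.$$

The minimal energy density is therefore $-2\zeta-V\zeta^2$. On the allowed interval $|\zeta|\le1/\pi$ this function is decreasing, so the Fermi sea, which has $\zeta=1/\pi$, would also be a minimizer.

That is impossible. Let $W$ be the operator multiplying $V$ in $A$. The same sum over two particle-hole pairs as above gives $\langle0|[W,[H_0,W]]|0\rangle\ge cM$. The unitary generated by $i[H_0,W]$ therefore lowers the energy density of the Fermi sea. Hence some $\delta>0$ exists, and Eq. (C.1) gives extensivity.
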